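# Semi-discrete hyperbolic equations with fifth-order symmetries. The complete classification.

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the autonomous equations
$$u_{n+1,x}=F(u_{n,x},u_{n+1},u_n)$$
that have no integrals and admit one of the fifteen fifth-order equations of the Meshkov–Sokolov list as a symmetry. Garifullin's list of four such equations is shown to be incomplete: there are exactly five. The fifth has elliptic coefficients and is mapped by substitutions onto each of the other four. We construct its five-point symmetry and a Lax pair.

**Keywords:** integrability, higher symmetry, classification, semi-discrete equation, Bäcklund transformation, Lax pair.

This paper returns to the problem treated by Garifullin in [1], after the third-order case had been settled in [2]. It concerns the equations
$$u_{n+1,x}=F(u_{n,x},u_{n+1},u_n).\tag{0.1}$$
We write $u=u_n$, and a bar denotes the shift $n\to n+1$. The symbols $u_1,u_2,\dots$ are the $x$-derivatives of $u$. Functions are complex analytic and are considered locally.

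The model example is the dressing chain [3], a Bäcklund transformation of the modified KdV equation. In general, higher symmetries of (0.1) in the $x$-direction are evolution equations with constant separant [4]. The integrable fifth-order equations of this kind without lower-order higher symmetries were listed by Meshkov and Sokolov [5]. In the normalization of [1] they are:

$$u_t=u_5+5uu_3+5u_1u_2+5u^2u_1,\tag{E1}$$
$$u_t=u_5+5uu_3+\tfrac{25}2u_1u_2+5u^2u_1,\tag{E2}$$
$$u_t=u_5+5u_1u_3+\tfrac53u_1^3,\tag{E3}$$
$$u_t=u_5+5u_1u_3+\tfrac{15}4u_2^2+\tfrac53u_1^3,\tag{E4}$$
$$u_t=u_5+5(u_1-u^2)u_3+5u_2^2-20uu_1u_2-5u_1^3+5u^4u_1,\tag{E5}$$
$$u_t=u_5+5(u_2-u_1^2)u_3-5u_1u_2^2+u_1^5,\tag{E6}$$
$$\begin{aligned}u_t={}&u_5+5(u_2-u_1^2-\lambda_1^2e^{2u}-\lambda_2^2e^{-4u})u_3-5u_1u_2^2-15(\lambda_1^2e^{2u}-4\lambda_2^2e^{-4u})u_1u_2\\&+u_1^5-90\lambda_2^2e^{-4u}u_1^3+5(\lambda_1^2e^{2u}+\lambda_2^2e^{-4u})^2u_1,\end{aligned}\tag{E7}$$
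$$\begin{aligned}u_t={}&u_5+5(u_2-u_1^2-\lambda_1^2e^{2u}+\lambda_2e^{-u})u_3-5u_1u_2^2-15\lambda_1^2e^{2u}u_1u_2\\&+u_1^5+5(\lambda_1^2e^{2u}-\lambda_2e^{-u})^2u_1,\qquad\lambda_2\ne0,\end{aligned}\tag{E8}$$
$$\begin{aligned}u_t={}&u_5-5\frac{u_2u_4}{u_1}+5\frac{u_2^2u_3}{u_1^2}+5\Big(\frac{\mu_1}{u_1}+\mu_2u_1^2\Big)u_3-5\Big(\frac{\mu_1}{u_1^2}+\mu_2u_1\Big)u_2^2\\&-5\frac{\mu_1^2}{u_1}+5\mu_1\mu_2u_1^2+\mu_2^2u_1^5,\end{aligned}\tag{E9}$$
$$\begin{aligned}u_t={}&u_5-5\frac{u_2u_4}{u_1}-\frac{15u_3^2}{4u_1}+\frac{65u_2^2u_3}{4u_1^2}+5\Big(\frac{\mu_1}{u_1}+\mu_2u_1^2\Big)u_3-\frac{135u_2^4}{16u_1^3}\\&-5\Big(\frac{7\mu_1}{4u_1^2}-\frac{\mu_2u_1}2\Big)u_2^2-5\frac{\mu_1^2}{u_1}+5\mu_1\mu_2u_1^2+\mu_2^2u_1^5,\end{aligned}\tag{E10}$$
$$\begin{aligned}u_t={}&u_5-\frac{5u_2u_4}{2u_1}-\frac{5u_3^2}{4u_1}+5\frac{u_2^2u_3}{u_1^2}+\frac{5u_2u_3}{2\sqrt{u_1}}-5(\sqrt{u_1}-\mu)^2u_3-\frac{35u_2^4}{16u_1^3}-\frac{5u_2^3}{3u_1^{3/2}}\\&+5\Big(\frac{3\mu^2}{4u_1}-\frac\mu{\sqrt{u_1}}+\frac14\Big)u_2^2+\frac53u_1^3-8\mu u_1^{5/2}+15\mu^2u_1^2-\frac{40}3\mu^3u_1^{3/2},\end{aligned}\tag{E11}$$
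$$u_t=V_0+5\mu p^2u_3+\frac{5\mu(4f-3u_1)p^2}{4f^2}u_2^2+\mu^2p^2(2fp^2-1),\tag{E12}$$
$$u_t=V_0+V_1(\omega),\tag{E13}$$
$$u_t=V_0+V_2(\omega),\tag{E14}$$
$$u_t=V_0+V_1(c/\omega^2)+V_2(\omega)+40c\,u_1f^3(2u_1+f)/\omega,\qquad c\ne0.\tag{E15}$$

Here $f(u_1)$ solves $(f+u_1)^2(2f-u_1)+1=0$, and $\omega(u)$ is a nonconstant solution of $\omega'^2=4\omega^3+c$. We put $p=f+u_1$, so that $3u_1=2p+p^{-2}$ and $3f=p-p^{-2}$. The remaining notation is
$$\begin{aligned}V_0={}&u_5+\frac{5(f-u_1)}{2f^2}u_2u_4+\frac{5(2f-u_1)}{4f^2}u_3^2+\frac{5(4u_1^2-8u_1f+f^2)}{4f^4}u_2^2u_3+\frac{5(2-9u_1^3+18u_1^2f)}{16f^6}u_2^4,\\
V_1(\omega)={}&-5\omega(f^2+u_1^2)u_3+\frac{5\omega(5u_1^3-2u_1^2f-11u_1f^2-2)}{4f^2}u_2^2\\&-\tfrac52\omega'(u_1^2-2u_1f+5f^2)u_1u_2+5\omega^2u_1f^2(3u_1+f)(f-u_1),\\
V_2(\omega)={}&-10\omega(2u_1^2+3u_1f+2f^2)u_3+\frac{5\omega(2u_1^3+u_1^2f-2u_1f^2+1)}{f^2}u_2^2\\&-10\omega'(u_1^2+u_1f+2f^2)u_1u_2+20\omega^2u_1(u_1^3-1)(u_1+2f).\end{aligned}$$

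The theorem of [1], given with an outline of proof, states that exactly four of these equations are symmetries of nondegenerate equations (0.1), namely (E7), (E8), (E13) and (E14). We show that (E15) is one as well, and we prove that no other case exists.

The first of the four known equations is the semi-discrete Tzitzeica equation of [4], whose Lax pair is given in [6]. Later work treats the continuous analogue of the problem [7] and Lax pairs for equations of the third-order list [8]. The new equation arises from a known one by adjoining a solution of a Riccati equation. This idea was used for the continuous Tzitzeica equation in [9].

We quote [1] from its arXiv text and have not seen the full journal version. To our knowledge that version also lists four equations and gives discrete symmetries for them. We therefore claim no priority for the part of Theorem 2 that concerns (S3) and (S4).

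## 1. Method of investigation.

Let $D$ be the total $x$-derivative by virtue of (0.1), and put $[G]=\bar G-G$. The equation $u_t=V$ is a symmetry of (0.1) if
$$D\bar V=F_{u_x}DV+F_{\bar u}\bar V+F_uV.\tag{1.1}$$

An *$x$-integral* is a nonconstant function $J(u,\bar u)$ with $DJ=0$. It exists exactly when $F$ is linear and homogeneous in $u_x$. If there is none, then $DG=0$ forces any function $G(u,\bar u,u_1,u_2,\dots)$ to be constant. An *$n$-integral* of order $m$ is a nonconstant function $I(u,u_1,\dots,u_m)$ with $[I]=0$.

We call (0.1) *nondegenerate* if $F_{u_x}\ne0$ and it has no $x$-integral and no $n$-integral of order at most three. Some such condition is needed, since for example $[u_1+u^2]=0$ admits (E5).

Instead of splitting (1.1) directly, we compare the linearizations at neighbouring sites, as is usual in the symmetry approach [10], [4]. Put $a_k=\partial V/\partial u_k$.

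**Lemma 1.** *Let $a_4=-5h$, where $h=Dg/g$ and $g=g(u_1)$. Put $\varphi=\int du_1/g$ and $B=a_3/5+Dh-2h^2$. If (0.1) admits $u_t=V$, has $F_{u_x}\ne0$ and has no $x$-integral, then*
$$\bar\varphi=K\varphi+C(u,\bar u),\qquad K=\mathrm{const}\ne0,\tag{1.2}$$
$$[B]+D\big(\bar g\,C_{\bar u}+g\,C_u/K\big)=0.\tag{1.3}$$
*If moreover $g=1$ and $a_2=\nu Da_3$ with constant $\nu$, then $r=C_{\bar u}+C_u/K$ satisfies*
$$\tfrac12r\,(C_{\bar u}-C_u/K)+(1-\nu)Dr=\mathrm{const}.\tag{1.4}$$

**Proof.** Let $L=\sum a_kD^k$, $\mathcal P=D-F_{\bar u}$ and $\mathcal Q=F_{u_x}D+F_u$. The $t$-derivative of $\bar u_x-F$ vanishes by virtue of (0.1). Linearizing this statement gives
$$\mathcal P_t+\mathcal P\bar L=\mathcal N\mathcal P,\qquad \mathcal Q_t+\mathcal QL=\mathcal N\mathcal Q$$
with one operator $\mathcal N$. Hence the formal series $R=\mathcal P^{-1}\mathcal Q$ satisfies $R_t=\bar LR-RL$.

This relation is preserved if we replace $R$ by $\bar g^{-1}Rg$, and $L$ by
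$$g^{-1}Lg-g_t/g=D^5+5(B+Dh)D^3+\dots$$
The new $R$ has leading coefficient $K=F_{u_x}g/\bar g$. The terms with $D^4$ give $DK=0$, which proves (1.2). Therefore
$$R=K(D-\alpha)^{-1}(D-\beta)=K\big(1+rD^{-1}+(\alpha r-Dr)D^{-2}+\dots\big),$$
where $\alpha=\bar gC_{\bar u}-\bar h$, $\beta=-gC_u/K-h$ and $r=\alpha-\beta$.

The terms with $D^3$ give (1.3). For $g=1$ the terms with $D^2$ give $[a_2]+5D(\alpha r-r^2/2+Dr)=0$. Together with $[a_3]=-5Dr$ this yields (1.4). ∎

The data for the fifteen equations are as follows. Dots denote terms of lower order.

| Equations | $g$ | $\varphi$ | $B$ |
|---|---|---|---|
| (E1)–(E8) | $1$ | $u_1$ | $a_3/5$ |
| (E9) | $u_1$ | $\ln u_1$ | $\varphi_{xx}+\dots$ |
| (E10) | $u_1$ | $\ln u_1$ | $-\frac12\varphi_{xx}+\dots$ |
| (E11) | $2\sqrt{u_1}$ | $\sqrt{u_1}$ | $\varphi_x-(\varphi-\mu)^2$ |
| (E12)–(E15) | $2f$ | $\ln p$ | $\varphi_{xx}-\varphi_x^2+W$ |

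In the last row, $5W(u,u_1)$ is the coefficient of $u_3$ in $V-V_0$.

## 2. Classification results.

**Theorem 1.** *A nondegenerate equation (0.1) admits one of (E1)–(E15) as a symmetry if and only if it is one of the equations (S1)–(S5) below. None of these has an $n$-integral of any order. Equation (S5) is not point equivalent to any of (S1)–(S4).*

★ For (E7) with $\lambda_1\lambda_2\ne0$, and either sign of each parameter:
$$u_{n+1,x}=u_{n,x}+\lambda_1\sqrt{e^{2u_n}+e^{2u_{n+1}}}+\lambda_2(e^{-2u_n}+e^{-2u_{n+1}}).\tag{S1}$$

★ For (E8) with $\lambda_1\ne0$, and either sign of $\lambda_1$:
$$u_{n+1,x}=u_{n,x}+\lambda_1(e^{u_n}+e^{u_{n+1}})+\frac{\lambda_2}{\lambda_1}e^{-u_n-u_{n+1}}.\tag{S2}$$

★ For (E14) with $c\ne0$, let $\wp_1,\wp_2,\wp_3$ be the roots of $\omega=\wp+\gamma^2/\wp^2$, where $\gamma^2=-c/27$ (see [5, Appendix 1]). With $p_n=f(u_{n,x})+u_{n,x}$, the equation is
$$p_{n+1}/\wp_i(u_{n+1})=p_n/\wp_j(u_n),\qquad i\ne j.\tag{S3}$$

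★ For (E13) with $c\ne0$, in the same notation:
$$p_{n+1}^2\,\wp_i(u_{n+1})=p_n^2\,\wp_j(u_n),\qquad i\ne j.\tag{S4}$$

★ For (E15), with $\gamma^2=c$ and $\omega_n=\omega(u_n)$:
$$f(u_{n+1,x})+u_{n+1,x}=\big(f(u_{n,x})+u_{n,x}\big)A,\tag{S5}$$
where $A(u_{n+1},u_n)$ is a root of
$$\gamma\,\omega_{n+1}(\omega_n'+\gamma)A^2-4\omega_n^2\omega_{n+1}^2A-\gamma\,\omega_n(\omega'_{n+1}-\gamma)=0.$$

Equations (S1)–(S4) are those of [1]. There the last two are written as $\bar p=Ap$ and $\bar p=Bp$, with $A$ and $B$ defined by algebraic equations. The roots of those equations are $A=\bar\wp_i/\wp_j$ and $B^2=\wp_j/\bar\wp_i$. The arXiv text assigns (E13) and (E14) to them in the opposite order, and it interchanges $\lambda_1$ and $\lambda_2$ in (S1).

**Theorem 2.** *Each of (S1)–(S5) has a symmetry $u_{n,\tau}=G(u_{n-2},\dots,u_{n+2})$. For (S5) with $\gamma=1$, in the variable $\sigma_n=\omega'(u_n)$, it is*
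$$\sigma_{n,\tau}=\theta_n\Big((\sigma_n^2-1)(R_nR_{n-1}-1)+(\sigma_n-1)^2R_n\theta_{n-1}-(\sigma_n+1)^2R_{n-1}\theta_{n+1}\Big),\tag{2.1}$$
$$R_n^2=1+\frac4{(\sigma_n-1)(\sigma_{n+1}+1)},\qquad \theta_n=\frac2{(\sigma_n-1)R_n+(\sigma_n+1)R_{n-1}}.$$
*Up to scalings, substitutions map (S5) onto each of (S1)–(S4).*

The normalization $\gamma=1$ is achieved by scaling $u$ and $x$ by a common factor. Theorem 1 is proved in §§2.1–2.3, and Theorem 2 in §2.4.

### 2.1. Equations (E1)–(E11).

Put $S=\partial_u+\partial_{\bar u}$ and $d=\bar u-u$. For (E1)–(E5) we have $\nu=1,\frac52,0,\frac32,2$ respectively.

**(E1), (E2).** By (1.3), $Dr=-d$. Hence $r=r(\bar u-Ku)$ and $C=-d/r'$. The definition of $r$ then gives $rr'=1/K-1$, so $K\ne1$. Condition (1.4) becomes
$$(\nu-3-1/K)\,\bar u+(K+3-\nu)\,u=\mathrm{const}.$$
This requires $(\nu-3)^2=1$, which is false.

**(E3), (E4).** By (1.3), $r=\mathrm{const}-d$. By (1.4), $Dr$ does not depend on $u_1$. So $K=1$, $Dr=-C$ and $SC=r$. Applying $S$ to (1.4) gives $(\nu-2)r=0$, which is false.

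**(E5).** Again $Dr$ does not depend on $u_1$. So (1.3) gives $K=1$, $r=r(d)$ and $(r'+1)C=\bar u^2-u^2$. Applying $S$ gives $r(r'+1)=2d$, and hence $C=\frac12(u+\bar u)r$.

Put $u=y-b$, $\bar u=y+b$ and $\varrho=r/2$. Then $Db=\varrho y$ and $D\varrho=(2b-\varrho)y$. Equation (E5) is $u_t=DE(u)$, where
$$E(u)=u_4+5(u_1-u^2)u_2-5uu_1^2+u^5.$$
Write $E(y\pm b)=E_+\pm E_-$. Condition (1.1) says that $DE_-/\varrho-E_+$ is constant. The coefficient of $yy_x$ is $-10b^3+15b^2\varrho-20b\varrho^2$ in $DE_-$ and $5\varrho^2-20b\varrho$ in $E_+$. Therefore
$$(\varrho-b)^2(\varrho+2b)=0,$$
and either $2u_1-u^2$ or $u_1+u^2$ is an $n$-integral. We have proved:

(∗) *If (0.1) admits (E5), has $F_{u_x}\ne0$ and has no $x$-integral, then it has an $n$-integral of order one.*

**(E6)–(E8).** Here $B=u_2-u_1^2+W$, with $W=-\ell_1e^{2u}+\ell_2e^{-u}-\ell_3e^{-4u}$ and $\ell_2\ell_3=0$. The coefficients of $u_2$ and $u_1$ in (1.3) give $K=1$ and $S^2C+SC=2C$. Thus
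$$C=e^{(u+\bar u)/2}G(d)+e^{-u-\bar u}H(d).$$
The rest of (1.3) is
$$GG'=\ell_1\sinh d,\qquad 2HG'-GH'=2\ell_2\sinh(d/2),\qquad HH'=2\ell_3\sinh2d.$$
If $H=0$, then (1.3) says that $2u_2-u_1^2+W$ is an $n$-integral. If $G=0$, the same holds for $u_2+u_1^2-W$. So let $GH\ne0$.

If $\ell_2\ne0$, then $H$ is constant. The first two equations give $G=2(\ell_2/H)\cosh(d/2)$ and $\ell_1=\ell_2^2/H^2$. This is (S2).

If $\ell_2=0$, then $G^2=2\ell_1\cosh d+c_1$ and $H=c_2G^2$. The third equation gives $c_2^2\ell_1^2=\ell_3$ and $\ell_1c_1=0$. For $\ell_1\ne0$ this is (S1).

For $\ell_1=0$ the symmetry is (E6), and $C=C(u+\bar u)$. Then $y=u_1$ solves (E5) and the equation $[y_x]=C'\cdot(y+\bar y)$, where $C'\ne0$ is a function of $\bar y-y$. By (∗) there is an $n$-integral.

**(E9), (E10).** The coefficient of $\varphi_{xx}$ in (1.3) gives $K=1$. So $F=e^Cu_x$, and there is an $x$-integral.

**(E11).** The coefficient of $\varphi_x$ in (1.3) gives $C_u+K^2C_{\bar u}=K(1-K)/2$. The coefficient of $\varphi^2$ then gives
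$$\tfrac12K(1-K)(1+2C_{\bar u})=K^2-1.$$
So either $C$ is affine, or $K=1$ and $C=C(d)$. If $C$ is constant, then $K=1$ and $\varphi_x$ is an $n$-integral.

Otherwise $C_u$ and $C_{\bar u}$ are functions of $\bar\varphi-K\varphi$. Hence
$$\bar\varphi_x=K\varphi_x+C_u\varphi^2+C_{\bar u}\bar\varphi^2$$
is an equation of the form (0.1) without an $x$-integral. The function $y=\varphi-\mu$ solves (E5) with the extra term $-5\mu^4y_x$, which does not affect (1.1). By (∗) there is an $n$-integral.

### 2.2. Equations (E12)–(E15).

The coefficient of $\varphi_{xx}$ in (1.3) gives $K=1$.

For (E15) put $\wp=\omega$. For (E13) and (E14) let $\wp$ be one of the $\wp_i$, or $\wp=\omega$ if $c=0$. In all three cases $\wp'^2=4\wp^3+\gamma^2$. Put $\sigma=\wp'$, $q=p/\wp$ and $v=\ln q$. Then
$$\sigma_x=P(\sigma)q+2q^{-2},\qquad P=\sigma^2-\gamma^2.\tag{2.2}$$
For (E12) the same equation holds with $\wp=1$, $\sigma=6u$ and $P=4$.

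Using $Du_1=2f\varphi_x$ and $Df=(u_1-f)\varphi_x$, we find
$$B+2D(f\wp'/\wp)=v_{xx}-v_x^2-\pi(\sigma)q^2+2a/q,\qquad \pi=\pi_*-\varepsilon P.$$
Here $a=P''/2$, and the constants are:

| | (E12) | (E13) | (E14) | (E15) |
|---|---|---|---|---|
| $a$ | $0$ | $1$ | $1$ | $1$ |
| $\varepsilon$ | $0$ | $3/4$ | $0$ | $0$ |
| $\pi_*$ | $-\mu$ | $\gamma^2$ | $4\gamma^2$ | $\gamma^2$ |

Equation (1.2) takes the form $\bar q=z(\sigma,\bar\sigma)\,q$. On functions of $\sigma$ and $\bar\sigma$ we have $D=qX+2q^{-2}Y$, where
$$X=P\partial_\sigma+z\bar P\partial_{\bar\sigma},\qquad Y=\partial_\sigma+z^{-2}\partial_{\bar\sigma}.$$
Put $\xi=X\ln z$ and $\eta=Y\ln z$. Then $[v_x]=q\xi+2q^{-2}\eta$, and (1.3) becomes
$$[v_{xx}-v_x^2-\pi q^2+2a/q]+D(q\xi-4q^{-2}\eta)=0.$$
The terms with $v_x$ cancel. The coefficients of $q^{-4}$, $q^{-1}$ and $q^2$ give
$$Y^2z=0,\qquad 2Y\xi-X\eta-2\xi\eta=a(1-1/z),\qquad 2X\xi-\xi^2=z^2\bar\pi-\pi.\tag{2.3}$$
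If $\eta=0$, then $2v_{xx}-v_x^2-\pi q^2+2a/q$ is an $n$-integral of order three. So $\eta\ne0$.

**Reduction to a curve.** Put $\rho=1/Yz$ and define $k_0,k_1$ by
$$\sigma=k_0+\rho z,\qquad\bar\sigma=k_1-\rho/z.\tag{2.4}$$
The field $Y$ annihilates $\rho$, $k_0$ and $k_1$. So these are functions, not all constant, of a first integral $s$ of $Y$. In the coordinates $(z,s)$ we have $Y=\rho^{-1}\partial_z$. Applying $X$ to (2.4), and rewriting the second equation of (2.3), we obtain
$$\begin{aligned}\rho z\xi+zX\rho+Xk_0&=P(k_0+\rho z),\\ \rho\xi-X\rho+zXk_1&=z^2P(k_1-\rho/z),\\ X\rho/\rho&=a\rho(z-1)+\xi-2z\xi_z.\end{aligned}\tag{2.5}$$
The first two equations form a nonsingular linear system for $\xi$ and $Xs$. Hence $\xi$ is rational in $z$.

We claim that $\xi$ is a polynomial in $z$ of degree at most one. If $\rho$ is constant, the third equation gives $\xi=a\rho(1+z)$. Otherwise take $s=\rho$, so that $Xk_i=\dot k_iX\rho$, and substitute the third equation into the first two. There are three possibilities to exclude.

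- Let $\xi$ have a pole of order $j$ at $z_*\ne0$. In the first equation it leaves a pole of order $j+1$ if $z_*+\dot k_0\ne0$. Otherwise it leaves a pole of order $j$, with the factor $1+2j$.
- A pole of order $j$ at $z=0$ survives in the second equation, with the factor $-2j$.
- A leading term $z^j$ with $j\ge2$ survives in the first equation, with the factor $2-2j$.

This proves the claim. Write $\xi=a\rho(1+z)+m_0-m_1z$ with $m_i=m_i(s)$. Then (2.5) says that $X=z\xi\partial_z+X_0+zX_1$, where $X_0,X_1$ are vector fields on the $s$-line and
$$X_i\rho=\rho m_i,\qquad X_ik_i=P(k_i),\qquad X_1k_0=\rho d_0,\qquad X_0k_1=-\rho d_1,$$
$$d_0=P'(k_0)-a\rho-2m_0,\qquad d_1=P'(k_1)+a\rho-2m_1.$$
Put $\Gamma=(a^2-\varepsilon)\rho^2$ and $\Sigma=P'(k_0)+P'(k_1)$. The third equation of (2.3) splits in powers of $z$:
$$2X_im_i=m_i^2+\Gamma-\pi(k_i)\qquad(i=0,1),\tag{2.6}$$
$$2(X_0m_1-X_1m_0)=\rho\big(2a(m_0+m_1)-\varepsilon\Sigma\big).\tag{2.7}$$
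The whole system is invariant under the interchange of the indices $0,1$ combined with $\rho\to-\rho$. This corresponds to interchanging $u$ and $\bar u$.

To recognize the answers for (E13) and (E14), note that for $\gamma\ne0$ the other two roots $\wp_i$ are $-2\gamma\wp/(\gamma\pm\sigma)$. Hence
$$\{p/\wp_i\}=\Big\{q,\ -\frac{(\gamma\pm\sigma)q}{2\gamma}\Big\},\qquad \{p^2\wp_i\}=\Big\{\frac{Pq^2}4,\ \frac{\gamma(\gamma\mp\sigma)q^2}2\Big\}.\tag{2.8}$$

**Case 1: $\rho$ is constant.** Then $m_0=m_1=0$, and (2.6) gives $\pi(k_0)=\pi(k_1)=\Gamma$. Since $k_0$ and $k_1$ are not both constant, (E13) is excluded.

For (E12) we have $X_0k_0=4$ and $X_0k_1=0$, so $k_1$ is constant. This contradicts $X_1k_1=4$.

For (E14) and (E15) we have $\rho^2=\pi_*$, so $\gamma\ne0$. By the choice of the sign of $\gamma$ we may take $\rho=2\gamma$ and $\rho=\gamma$ respectively. The fields $X_0,X_1$ are proportional, so
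$$P(k_0)P(k_1)+\rho^2(2k_0-\rho)(2k_1+\rho)=0.$$
In the two cases this factorizes as
$$(k_0-\gamma)(k_1+\gamma)\big((k_0+\gamma)(k_1-\gamma)+16\gamma^2\big)=0,$$
$$\big((k_0-\gamma)(k_1+\gamma)+\gamma^2\big)\big((k_0+\gamma)(k_1-\gamma)+3\gamma^2\big)=0.$$
The last factor cannot vanish in either case. Indeed, on its zero set its $X_0$-derivative is $(k_0+\gamma)\big(\mathrm{const}-2(\gamma+\rho)k_1\big)\ne0$.

By (2.4) and (2.8), the solutions $k_0=\gamma$ and $k_1=-\gamma$ give (S3). The remaining solution is
$$(\sigma-\gamma-\gamma z)(\bar\sigma+\gamma+\gamma/z)=-\gamma^2.\tag{2.9}$$
With $z=A\omega/\bar\omega$ and $P=4\omega^3$, this is (S5).

**Case 2: $\rho$ is not constant.** Suppose $m_1=0$. Then $X_1=0$, so $P(k_1)=0$. Thus $a=1$ and $k_1$ is constant. But then $d_1=2k_1+\rho=0$, a contradiction. By symmetry $m_0\ne0$ as well.

Hence $X_1=jX_0$ with $j=m_1/m_0$, and
$$jP(k_0)=\rho d_0,\qquad P(k_1)=-j\rho d_1.\tag{2.10}$$
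Eliminating the derivatives from (2.7) by (2.6), and using (2.10), we get
$$(m_0+m_1)\big((m_1-m_0)(\Gamma-\pi_*)+2(a-\varepsilon)\rho m_0m_1\big)=0.\tag{2.11}$$
Equation (2.7) also gives $X_0j=\rho\big(2a(m_0+m_1)-\varepsilon\Sigma\big)/(2m_0)$. Applying $X_0$ to the first equation of (2.10) therefore yields
$$3(m_0-ak_0)^2=\pi_*-a\gamma^2+\varepsilon\Big(\rho^2-P(k_0)+\frac{P(k_0)\Sigma}{2m_0}\Big).\tag{2.12}$$

**(E12).** By (2.12), $m_0$ is constant and $\pi_*=3m_0^2$. Then (2.6) gives $m_0=0$, a contradiction.

**(E15).** By (2.12) and its mirror image, $m_i=k_i$. Then (2.6) gives $P(k_0)=\rho^2$, and (2.10) gives $k_1=-k_0$. By (2.4), $z^2\bar P=P$. So $Pq^2$ is an $n$-integral.

**(E14).** Now $m_i=k_i-\delta_i$ with $\delta_i=\pm\gamma$. By (2.6), $k_i+\delta_i=\epsilon_i\rho$ with $\epsilon_i=\pm1$. The first equation of (2.10) gives $\epsilon_1=-\epsilon_0$ and $\delta_1=-\epsilon_0\delta_0$. Hence
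$$(\bar\sigma-\epsilon_0\delta_0)\,\bar q=-\epsilon_0(\sigma+\delta_0)\,q.$$
If $\epsilon_0=-1$ or $\gamma=0$, then $(\sigma+\delta_0)^2q^2$ is an $n$-integral. Otherwise this is (S3).

**(E13).** Since $2(k_0-m_0)=\rho+d_0$ and $\Sigma=d_0+d_1+2m_0+2m_1$, equation (2.12) and its mirror image reduce by (2.10) to
$$d_0\big(2m_1(\rho+d_0)-\rho(d_0+d_1)\big)=0,\qquad d_1\big(2m_0(\rho-d_1)-\rho(d_0+d_1)\big)=0.$$
Equation (2.11) becomes
$$(m_0+m_1)\big((m_1-m_0)(\rho^2-4\gamma^2)+2\rho m_0m_1\big)=0.$$
Up to the mirror symmetry there are four subcases.

(a) Let $d_0=d_1=0$. Then $k_i=\pm\gamma$, $m_0=k_0-\rho/2$ and $m_1=k_1+\rho/2$. Equation (2.11) forces $k_1=-k_0$, so $(k_0+\bar\sigma)\bar q^2=(k_0-\sigma)q^2$. This is (S4) if $\gamma\ne0$. If $\gamma=0$, then $\sigma^2q^4$ is an $n$-integral.

(b) Let $d_0=0\ne d_1$. Then $k_0=\pm\gamma$, $m_0=k_0-\rho/2$ and $k_0d_1=\rho m_0$, so $\gamma\ne0$. It follows that $m_1=k_1+\rho^2/(4k_0)$. Now (2.10) gives $k_1=\pm k_0-\rho^2/(2k_0)$, and (2.11) excludes the minus sign. By (2.4), $2k_0(k_0-\bar\sigma)\bar q^2=Pq^2$. This is (S4).

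(c) Let $d_0d_1\ne0$ and $d_0+d_1=0$. Then $d_0=-\rho$ and $m_i=k_i$. Equation (2.6) gives $P(k_0)=\rho^2$. As for (E15), $Pq^2$ is an $n$-integral.

(d) Let $d_0d_1(d_0+d_1)\ne0$. Then $\rho(m_0-m_1)=2m_0m_1$, and (2.11) gives $\gamma^2(m_0+m_1)=0$. If $m_0+m_1=0$, then $X_0j=0$ gives $d_0+d_1=\Sigma=0$, which is excluded. So $\gamma=0$.

Now $j=\rho/(\rho+2m_0)$, and (2.10) reads $k_0^2=d_0(\rho+2m_0)$. Since $2k_0=d_0+\rho+2m_0$, we get $k_0=2m_0+\rho$. By symmetry $k_1=2m_1-\rho$, and hence $k_0k_1=-\rho^2$. These relations give
$$\xi=\frac{\sigma-z\bar\sigma}2,\qquad\eta=\frac1\sigma-\frac1{z^2\bar\sigma}.$$
So $v_x+\sigma q/2+2/(\sigma q^2)$ is an $n$-integral.

This proves that a nondegenerate equation with one of the symmetries (E1)–(E15) is among (S1)–(S5).

### 2.3. Compatibility and absence of integrals.

That (S1) admits (E7) and (S2) admits (E8) is shown in [4] and [1].

The known equations (S3) and (S4) can be confirmed by direct substitution. The map $v=\ln(p/\wp_i)$ takes (E14) to (E8) with $\lambda_1^2=4\gamma^2$, $\lambda_2=2$. The map $v=\ln(p\sqrt{\wp_i})$ takes (E13) to (E7) with $\lambda_1^2=1$, $\lambda_2^2=\gamma^2/4$. The target equations do not depend on $i$, so the flows preserve (S3) and (S4).

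For the new equation we need an explicit form of (E15) in the variables (2.2). Put $y=v_x$, $y_k=D^ky$, $H=\gamma^2q^2-2/q$, and
$$\begin{aligned}\mathcal U&=y_3-yy_2+3y_1^2-4y^2y_1+y^4-5\gamma^2q^2y_1-2(y_1+6y^2)/q+H^2,\\ \mathcal V&=-2y_3-4yy_2-3y_1^2+2y^2y_1+y^4+\gamma^2q^2(3y^2-2y_1)-8y_1/q+H^2,\\ \mathcal W&=-12(y_2+2yy_1-Hy).\end{aligned}$$

**Lemma 2.** *Equation (E15) is equivalent to*
$$\sigma_t=\Phi,\qquad\Phi=Pq\,\mathcal U+\sigma\mathcal W/q+2\mathcal V/q^2.\tag{2.13}$$
*If $E$ is the right-hand side of (E8) for $v$, with $\lambda_1=\gamma$ and $\lambda_2=2$, then*
$$D\Phi=2\sigma q\,\Phi+(Pq-4q^{-2})E.\tag{2.14}$$

**Proof.** Differentiation gives three identities:
$$(D+y)\mathcal U-\mathcal W/q=E,\qquad (D-2y)\mathcal V+(1/q-\gamma^2q^2)\mathcal W=-2E,\qquad (D-y)\mathcal W=4(\mathcal V-\mathcal U).$$
Together with (2.2) they imply (2.14).

To prove the first statement, put $U=u_1$, $w=D\ln p$, $w_k=D^kw$, $\chi=\omega'/\omega$ and $\Omega=c/\omega^2$. Then
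$$DU=2fw,\qquad Df=(U-f)w,\qquad U^3-3Uf^2-2f^3=1,\qquad y=w-\chi U,$$
$$\chi^2=4\omega+\Omega,\qquad\chi'=2\omega-\Omega,\qquad\gamma^2q^2=\Omega p^2,\qquad 1/q=\omega p(U-2f).$$
With these rules, both the right-hand side of (E15) and
$$\frac{\Phi}{6\omega^2}=\frac{U+f}{3}\,2\,\mathcal U+\frac{U-2f}3\,\mathcal V+\frac{\chi(U+f)(U-2f)}6\,\mathcal W$$
expand to
$$\begin{aligned}&2fw_3-2(U-f)ww_2+(U+4f)w_1^2-2(U+2f)w^2w_1+Uw^4\\
&-10f\big(\Omega(U^2+f^2)+2\omega(2U^2+3Uf+2f^2)\big)w_1\\
&+5\big(\Omega(U^3-7Uf^2+6f^3)+4\omega U(U^2-4f^2)\big)w^2\\
&+10\chi Uf\big(\Omega(U^2-2Uf+5f^2)-2\omega(U^2+Uf+2f^2)\big)w\\
&+5Uf^2\big(\Omega^2(3U+f)(f-U)+8\Omega\omega f(2U+f)+4\omega^2(3U+2f)(U+2f)\big).\end{aligned}$$
Since $\sigma_t=6\omega^2u_t$, the lemma follows. ∎

**Equation (S5) admits (E15).** From now on $\gamma=1$ in (S5). With $z_n=q_{n+1}/q_n$, equation (2.9) can be written as
$$\sigma_n=1+z_n-\kappa_n,\qquad\sigma_{n+1}=1/\kappa_n-1/z_n-1,\tag{2.15}$$
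where the first relation defines $\kappa_n$. Differentiate (2.15). The equations (2.2) at the sites $n$ and $n+1$ turn out to be equivalent to
$$z_{n,x}=z_n(1+z_n)q_n+2q_n^{-2},\qquad \kappa_{n,x}=-q_{n+1}+2(q_n+q_{n+1})\kappa_n-q_n\kappa_n^2.\tag{2.16}$$
The first of these is (S2) for $v_n=\ln q_n$, with $\lambda_1=1$ and $\lambda_2=2$.

Take $\sigma_n,z_n,q_n,q_{n,x},\dots$ as coordinates on (S5). Define $D_t$ by (E8) for $v_n$ and $v_{n+1}$, and by (2.13) for $\sigma_n$. It commutes with $D$, by (2.14) and because (S2) admits (E8). It remains to show that
$$\Xi=D_t\sigma_{n+1}-\Phi_{n+1}$$
vanishes.

Both terms of $\Xi$ satisfy (2.14) at the site $n+1$, so $D\Xi=2\sigma_{n+1}q_{n+1}\Xi$. Comparing the highest derivatives shows that $\Xi$ depends only on $\sigma_n$ and $z_n$. Now assign weights modulo 3: weight 1 to $q_n$ and to $D$, and weight 0 to $\sigma_n$ and $z_n$. All the formulas above are homogeneous, and $\Xi$ has weight $5\not\equiv0$. Hence $\Xi=0$.

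**Absence of integrals.** None of the five equations is linear and homogeneous in $u_x$, so none has an $x$-integral.

Each has a regular constant solution at which $r=\alpha-\beta\ne0$. For (S1) and (S2), take a root of $C(u,u)=0$. There $r=3e^uG(0)$, in the notation of §2.1. For (S3) and (S4), the choice of $\wp$ and of the sign of $\gamma$ brings the equations to the forms
$$2\gamma z=\sigma-\gamma,\qquad z^2(\gamma+\bar\sigma)=\gamma-\sigma.\tag{2.17}$$
For (S3), (S4) and (S5) take $z=1$, $Pq^3=-2$ and $\sigma=3\gamma,\ 0,\ \sqrt3\gamma$ respectively. There $r=-6q^{-2}\eta\ne0$.

Suppose there is an $n$-integral of order $m$. Fix the function $u$ at some site $n$ and make $N=m+1$ steps, each of which brings one constant of integration. The value of the integral at the site $n+N$ does not depend on these constants.

At the constant solution, the variations satisfy $(D-\alpha)\bar\psi=(D-\beta)\psi$, starting from $\psi=0$. Since $\alpha\ne\beta$, after $N$ steps they fill the space of all products of $e^{\alpha x}$ with polynomials of degree at most $m$. So the map from the $N$ constants to the $m$-jet of $u_{n+N}$ has nonzero Jacobian there.

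This Jacobian is meromorphic on a connected space. To see this, parametrize a step of (S1) by $\vartheta$ with $e^{\bar u-u}=\sinh\vartheta$, a step of (S2) by $\bar u$, a step of (S3) by $\bar\sigma$, and a step of (S4) or (S5) by $z$. Hence the Jacobian is generically nonzero, and the integral is constant, a contradiction.

**Inequivalence.** Equations (S1) and (S2) are linear in the derivatives, and (S5) is not. An equation $\bar p=Ap$ with $A^3\ne1$ defines a rational curve in the $(u_x,\bar u_x)$-plane, and a point transformation only rescales the axes.

On this curve $u_x$ has a double pole at $p=0$ and a simple pole at $p=\infty$. The critical points of $u_x$ are $p^3=1$, and those of $\bar u_x$ are $p^3=A^{-3}$. So $A^3$ is an invariant. For (S3) and (S4) it is a product of a function of $u$ and a function of $\bar u$. For (S5) it is not, because (2.15) gives
$$z_n=\tfrac12(\sigma_n-1)(R_n+1),\qquad\kappa_n=\tfrac12(\sigma_n-1)(R_n-1),\tag{2.18}$$
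and $R_n+1$ is a function of $(\sigma_n-1)(\sigma_{n+1}+1)$ that is not a power. Theorem 1 is proved. ∎

### 2.4. Discrete symmetries and substitutions.

By (2.15) and (2.18), the function $\theta_n$ of Theorem 2 satisfies
$$1/\theta_n=z_n+1/z_{n-1}+1=\kappa_n+1/\kappa_{n-1}-1.\tag{2.19}$$
In particular $\theta_n=q_n/(q_{n-1}+q_n+q_{n+1})$. The symmetry of (S2) found in [1] can be written as
$$q_{n,\tau}=\theta_n\big(q_{n+1}(1-\theta_{n-1})-q_{n-1}(1-\theta_{n+1})\big).\tag{2.20}$$
Put $b_n^\pm=(1\pm\theta_n)(1\pm\theta_{n+1})$ and $g_n^\pm=\theta_n(2\pm\theta_{n-1}\pm\theta_{n+1})$. Then (2.20) gives
$$z_{n,\tau}=-g^-_{n+1}+2b_n^-z_n-g_n^-z_n^2.$$
By the first relation in (2.19), it follows that
$$\theta_{n,\tau}=\theta_n(\theta_{n+1}-\theta_{n-1})-\theta_n^2(\theta_{n+1}\theta_{n+2}-\theta_{n-1}\theta_{n-2}).$$
This is the discrete Sawada–Kotera lattice [11], [12]. It is invariant under $(\theta,\tau)\to(-\theta,-\tau)$. The same change, with $z\to-\kappa$, interchanges the two relations in (2.19). So the flow
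$$\kappa_{n,\tau}=g^+_{n+1}-2b_n^+\kappa_n+g_n^+\kappa_n^2\tag{2.21}$$
together with (2.20) preserves (2.19).

We check that this flow commutes with $D$. On the $q_n$ it does, because (2.20) is a symmetry of (S2). By (2.16) and (2.21), $\Xi_n=(DD_\tau-D_\tau D)\kappa_n$ is a polynomial of degree at most two in $\kappa_n$. Its leading coefficient is
$$Dg_n^++q_{n,\tau}+2(q_n+q_{n+1})g_n^+-2q_nb_n^+.\tag{2.22}$$
Equation (S2) gives $D\theta_n=(q_{n-1}-q_{n+1})\theta_n$. Also $q_{n\pm2}\theta_{n\pm1}=q_{n\pm1}-(q_n+q_{n\pm1})\theta_{n\pm1}$. Hence
$$Dg_n^+=\theta_n\big(3(q_{n-1}-q_{n+1})-(q_{n+1}+2q_n)\theta_{n-1}+(q_{n-1}+2q_n)\theta_{n+1}\big).$$
Substituting this and $q_nb_n^+=\theta_n(q_{n-1}+2q_n+q_{n+1})(1+\theta_{n+1})$ shows that (2.22) vanishes.

So every $\Xi_n$ is linear in $\kappa_n$. By (2.19), $\Xi_{n+1}=\Xi_n/\kappa_n^2$ and $1/\kappa_n=1+1/\theta_{n+1}-\kappa_{n+1}$. The coefficient of $\kappa_{n+1}^2$ shows that the constant term of every $\Xi_n$ is zero. The constant term of $\Xi_{n+1}$ then shows that $\Xi_n=0$.

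Thus $\sigma_{n,\tau}=z_{n,\tau}-\kappa_{n,\tau}$ is a symmetry of (S5). The terms with $\theta_{n+2}$ cancel, and (2.18) and (2.19) turn the result into (2.1).

We have seen that $v=\ln q$ maps (S5) onto (S2). Now put $e^{2\tilde v}=Pq^2$. Equation (S5) says that
$$(\sigma-1)(\bar\sigma+1)q\bar q=(\bar\sigma+1)\bar q^2-(\sigma-1)q^2.$$
Together with (2.2) and (2.16), this gives
$$[\tilde v_x]=Z+2\big(e^{-2\tilde v_n}+e^{-2\tilde v_{n+1}}\big),\qquad Z=(1-\sigma)q+(1+\bar\sigma)\bar q,\qquad Z^2=e^{2\tilde v_n}+e^{2\tilde v_{n+1}}.$$
So $\tilde v$ solves (S1).

Finally, the two equations (2.17) are images of (S2) and (S1):

- If $v_n$ solves (S2) with $\lambda_1=2\gamma$, $\lambda_2=2$, then $\sigma_n=\gamma(1+2e^{v_{n+1}-v_n})$ solves (S3), with $q_n=e^{v_n}$.
- If $v_n$ solves (S1) with $\lambda_1^2=\gamma/2$, $\lambda_2=-1$, then $\sigma_n=\gamma\tanh(v_n-v_{n+1})$ solves (S4), with $q_n^2=e^{2v_n}/(\gamma+\sigma_n)$.

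In each case the equation for $v_n$ is exactly (2.2). The five-point symmetries of (S1) and (S2) given in [4], [1] depend only on the differences $v_{k+1}-v_k$. They therefore descend to five-point symmetries of (S4) and (S3), as conjectured in [1]. Theorem 2 is proved. ∎

## 3. Lax pair for equation (S5).

Regard $z_n$ and $\kappa_n$ as the functions (2.18) of $u_n$ and $u_{n+1}$. Put
$$U_n^\pm=q_n\begin{pmatrix}0&\sigma_n\pm1&-1\\ \lambda&-\sigma_n&1\\ \lambda(\sigma_n\pm1)&0&\sigma_n\end{pmatrix},\qquad N_n=\begin{pmatrix}1&0&0\\0&\kappa_n&1\\0&0&1/\kappa_n\end{pmatrix},\qquad Q=\begin{pmatrix}\lambda+1&2&0\\0&\lambda-1&0\\-2\lambda&-2\lambda&\lambda-1\end{pmatrix}.$$

**Lemma 3.** *Equation (S5) with $\gamma=1$ is equivalent to the compatibility condition of the system*
$$\Psi_{n,x}=U_n^+\Psi_n,\qquad\Psi_{n+1}=N_nQ\,\Psi_n.$$

**Proof.** Multiplication shows that $QU_n^+=U_n^-Q$. So the compatibility condition is
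$$N_{n,x}=U_{n+1}^+N_n-N_nU_n^-.$$
By (2.15), the $(2,1)$ entry of the right-hand side is $\lambda(q_{n+1}-z_nq_n)$. Hence the condition implies (S5).

Conversely, let $q_{n+1}=z_nq_n$. By (2.15), the right-hand side equals
$$(q_n\sigma_n-q_{n+1}\sigma_{n+1})\,\mathrm{diag}(0,\kappa_n,-1/\kappa_n).$$
The second equation of (2.16) can be written as $\kappa_{n,x}=(q_n\sigma_n-q_{n+1}\sigma_{n+1})\kappa_n$. So this matrix is $N_{n,x}$. ∎

The characteristic polynomial of $U_n^+$ is $k^3-\sigma_n^2q_n^2k+\lambda(\sigma_n^2-1)q_n^3$, and it depends on $\lambda$ at the constant solution of §2.3. A gauge transformation depending on the dynamical variables acts at that solution by conjugation. Therefore no such transformation that is regular there can remove $\lambda$.
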